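\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\SR}[2]{\mathsf{SR}_{#1}^{#2}}
\newcommand{\M}{\mathcal{M}_1}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cond}{\rho(\cdot\mid\cdot)}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Van Lambalgen's Theorem for arbitrary measures]{Van Lambalgen's Theorem for Schnorr randomness on arbitrary measures, and its converse}
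\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rute proved Van Lambalgen's Theorem for uniform Schnorr randomness on noncomputable measures, for continuous kernels and for continuous maps with continuous conditional probabilities. We remove all the continuity assumptions. The theorem holds for every probability measure $\rho$ on a product of computable metric spaces, relative to any oracle which uniformly computes the conditional probability of $\rho$, and there is a corresponding theorem for every measurable map. We then prove a converse: the theorem holds for $\rho^{\N}$ relative to an oracle if and only if that oracle uniformly computes the conditional probability of $\rho$. Finite powers do not suffice for the converse.
\end{abstract}

\maketitle

\section{Introduction}

Van Lambalgen's Theorem \cite{vL} reduces the Martin-L\"of randomness of a pair to the randomness of its first coordinate and the relative randomness of its second. For Schnorr randomness the theorem fails under the usual relativization \cite{Yu}, but holds under uniform relativization \cite{MR}. Rute \cite{Rute} extended uniform Schnorr randomness to noncomputable measures and proved the theorem in that setting, first for continuous kernels \cite[Thm.~8.2]{Rute} and then for continuous maps whose conditional probabilities are continuous \cite[Thm.~9.4]{Rute}.

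Most conditional probabilities are not continuous. Rute conjectured that the theorem holds for every measure once its conditional probability is supplied as an oracle, and likewise for every measurable map \cite[Rems.~8.4, 9.7]{Rute}. He noted that even stating this is a problem, since one must find a computable metric space containing the oracle. In this paper we prove the conjecture, and we show that its oracle is the weakest one possible.

\subsection{The results}

Write $\SR{\mu}{b}$ for the set of points which are uniformly Schnorr $\mu$-random relative to $b$. Let $\rho$ be a probability measure on $\X\times\Y$ with marginal $\mu$ on $\X$, and let $b$ be an oracle which uniformly computes $\rho$. (These terms are reviewed in Section~\ref{sec:background}.) Say that \emph{Van Lambalgen's Theorem holds for $\rho$ relative to $b$} if there is a version $\kappa\colon\X\to\M(\Y)$ of the conditional probability of $\rho$ such that, for all $x$ and $y$,
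\begin{equation}\label{eq:vL}
(x,y)\in\SR{\rho}{b}\quad\text{iff}\quad x\in\SR{\mu}{b}\text{ and }y\in\SR{\kappa(x)}{b,x}.
\end{equation}
We will represent the conditional probability, together with the marginal that determines its null sets, as a point $\cond$ of a computable metric space. The two main results are as follows.
\begin{enumerate}
\item[(A)] For every $\rho$, if $b$ uniformly computes $\cond$, then Van Lambalgen's Theorem holds for $\rho$ relative to $b$ (Theorem~\ref{thm:kernel}).
\item[(B)] For every $\rho$, Van Lambalgen's Theorem holds for the measure $\rho^\N$ on $\X^\N\times\Y^\N$ relative to $b$ \emph{if and only if} $b$ uniformly computes $\cond$ (Theorem~\ref{thm:converse}).
\end{enumerate}
Taking $b=\cond$ in (A) gives the formula conjectured by Rute. Both results have versions for arbitrary measurable maps (Theorem~\ref{thm:maps} and Corollary~\ref{cor:maps-converse}). We derive (A) from a local theorem, which only assumes that the conditional probability is computable on an effectively closed set containing $x$.

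In (B) the failure cannot be repaired by any choice of version. In particular, for computable $\rho$ and no oracle, the theorem holds for $\rho^\N$ exactly when the conditional probability of $\rho$ is effectively measurable. We also show that the infinite power cannot be replaced by finite ones, and that for some measures no oracle from Cantor space works.

\subsection{Earlier work}

For Martin-L\"of randomness and computable measures, Takahashi \cite{Tak08,Tak11} proved the analogue of \eqref{eq:vL} whenever $\kappa(x)$ is computable from $x$, and Bauwens \cite{Bauwens} showed that some such assumption is needed; see the survey \cite{BST}. Ackerman, Freer, and Roy \cite{AFR} gave the first computable measures with noncomputable conditional probabilities.

For Schnorr randomness, Rute \cite{RuteNRFN} showed that no-randomness-from-nothing can fail. He also announced there that it is restored, along with Van Lambalgen's Theorem, for maps with computable conditional probability. Huttegger, Walsh, and Zaffora Blando \cite[Prop.~3.9]{HWZ} relate the Schnorr randoms of a computable prior to those of the joint distribution, for $L^1$-computable likelihoods on closed subsets of Baire space. Result (A) assumes nothing about the measure. We know of no earlier converse such as (B): the earlier negative results concern specially constructed measures, while (B) applies to every measure and every oracle.

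\subsection{Outline}

Section~\ref{sec:background} gives background and a convenient form of test. Section~\ref{sec:oracles} constructs the space of measurable functions. Sections~\ref{sec:kernels} and~\ref{sec:maps} prove Van Lambalgen's Theorem for kernels and for maps, with an application to the ergodic decomposition. Section~\ref{sec:converse}, the longest, proves the converse. Section~\ref{sec:examples} contains two examples, and Section~\ref{sec:closing} lists what remains open.

\section{Computable analysis and uniform tests}\label{sec:background}

The letters $\B,\X,\Y,\Z$ denote complete computable metric spaces, whose metrics we take to be bounded by $1$. The space $\M(\X)$ of Borel probability measures, with the Prokhorov metric, is another such space. We use the following standard facts \cite{HR}, \cite[\S2]{Rute}, \cite{Weihrauch}.
\begin{itemize}
\item Integrals of computable functions into $[0,1]$ are computable, uniformly in the measure and in any parameters. A map into $\M(\X)$ is computable if and only if the measures of effectively open sets are uniformly lower semicomputable.
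\item There is a computable sequence of computable functions $f_k\colon\Y\to[0,1]$, $k\ge1$, such that $\iota(\nu)=(\int f_k\,d\nu)_k$ is an injection $\M(\Y)\to[0,1]^\N$ whose inverse is computable on its range.
\item Every effectively closed set is the zero set of a computable function into $[0,1]$. Every computable function from an effectively closed set into $[0,1]$ has a total computable extension into $[0,1]$ (the Computable Tietze Extension Theorem).
\end{itemize}

\begin{defn}[Rute \cite{Rute}]
A \emph{uniform Schnorr integral test} is a lower semicomputable $t\colon\B\times\M(\X)\times\X\to[0,\infty]$ for which $(b,\mu)\mapsto\int t(b,\mu,x)\,d\mu(x)$ is finite and computable. We put $x\in\SR{\mu}{b}$ if $t(b,\mu,x)<\infty$ for every such $t$. A point $b\in\B$ \emph{uniformly computes} a point $a$ if some computable map, defined on an effectively closed set containing $b$, sends $b$ to $a$.
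\end{defn}

Rute's tests range over all finite measures, which gives the same randoms \cite[Thm.~5.3]{Rute}. Uniform computation is transitive, and a computable oracle uniformly computes just the computable points. The following facts will be used freely.

\begin{prop}[{\cite[Props.~6.6, 6.8, 9.2]{Rute}}]\label{prop:basic}\leavevmode
\begin{enumerate}
\item If $(b,\mu)$ uniformly computes $a$, then $\SR{\mu}{b}\subseteq\SR{\mu}{a}$.
\item $\SR{\mu}{b}$ is contained in the support of $\mu$.
\item If $T$ is a computable map and $x\in\SR{\mu}{b}$, then $T(x)\in\SR{\mu_T}{b}$, where $\mu_T$ is the pushforward measure.
\end{enumerate}
\end{prop}

As there are only countably many tests, $\SR{\mu}{b}$ has measure one. In particular it contains every atom, and $\SR{\delta_z}{b}=\{z\}$ for a Dirac measure $\delta_z$.

Searching for an index is not a continuous operation. We will average over indices instead, as Rute does in choosing a random name \cite[Thm.~10.2]{Rute}.

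\begin{lem}\label{lem:average}
Let $r_j\colon K\to[0,\infty)$ be a computable sequence of computable functions tending to $0$ at each point of $K$. Uniformly in $n$ and in a rational $\eta>0$, there are computable weights $\alpha_j\colon K\to[0,1]$, $j\ge n$, with $\sum_j\alpha_j=1$ and $\sum_j\alpha_jr_j\le\eta$. Moreover, $\sup_j2^j\alpha_j$ is bounded by a computable function.
\end{lem}

\begin{proof}
Divide the numbers $2^{-j}\max\{0,\eta-r_j\}$, $j\ge n$, by their sum, which is positive and computable.
\end{proof}

Call a sequence of functions $u_n\colon\X\to[0,1]$ \emph{$b$-computable} if $u_n=U(n,b,\cdot)$ for a computable $U\colon\N\times K\times\X\to[0,1]$, where $K\ni b$ is effectively closed. By the Tietze Theorem we can always take $K=\B$.

\begin{lem}\label{lem:tests}\leavevmode
\begin{enumerate}
\item Let $(u_n)$ be $(b,\mu)$-computable, with $\int u_n\,d\mu\le2^{-n}$ for all large $n$. Then $\sum_nu_n(x)<\infty$ for every $x\in\SR{\mu}{b}$.
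\item If $x\notin\SR{\mu}{b}$, there is a computable sequence $U_n\colon\B\times\M(\X)\times\X\to[0,1]$ such that $\int U_n(b',\mu',\cdot)\,d\mu'\le4^{-n}$ for all $n,b',\mu'$, and $U_n(b,\mu,x)=1$ for infinitely many $n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $u_n=U_n(b,\mu,\cdot)$ with $U_n$ total. Then
\[
t=\sum_n\frac{2^{-n}U_n}{\max\{2^{-n},\int U_n\,d\mu'\}}
\]
is a uniform Schnorr integral test. At $(b,\mu)$, its $n$th term is $u_n$ for all large $n$.

(2) Take a test with $t(b,\mu,x)=\infty$. Write $t$ as the increasing limit of computable functions $0\le t_j\le j$. Lemma~\ref{lem:average}, applied to $r_j=\int(t-t_j)\,d\mu'$, gives computable averages $s_n=\sum_{j\ge n}\alpha_{n,j}t_j$ with $t_n\le s_n\le t$ and $\int(t-s_n)\,d\mu'\le8^{-n-1}$. Put $U_n=\min\{1,2^n|s_{n+1}-s_n|\}$. The integral bound is immediate. At $(b,\mu,x)$ the finite numbers $s_n$ tend to infinity, so $U_n=1$ infinitely often.
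\end{proof}

\section{Measurable functions as oracles}\label{sec:oracles}

For $\mu\in\M(\X)$ and a Borel map $f\colon\X\to\Z$, let $[f]_\mu\in\M(\X\times\Z)$ be the pushforward of $\mu$ along $x\mapsto(x,f(x))$. This \emph{graph measure} records exactly $\mu$ and the $\mu$-a.e.\ class of $f$. Let $\LL(\X,\Z)$ be the set of all graph measures. In general it is not closed, so we will give it a new metric. Representing functions by graph measures is a familiar idea in analysis. Our quantity $\Delta_m$ below plays the role of Eder's modulus of continuity of a measure \cite{Eder}.

We first need a substitute for the first $m$ bits of a point of $\X$. Fix a computable sequence of computable functions $e_i\colon\X\to[\frac14,\frac34]$ which separates points and in which each term recurs infinitely often. Given a random element $x$ of $\X$, toss coins $c=(c_0,c_1,\dots)$, where $c_i=1$ with probability $e_i(x)$. Given $x$, the tosses are independent of each other and of all other random variables under discussion. For $\sigma\in\{0,1\}^m$, the probability that $c$ begins with $\sigma$ is a computable function $p_\sigma(x)\ge4^{-m}$. Let $\F_m$ be the $\sigma$-algebra generated by the first $m$ tosses. By the strong law of large numbers, $c$ determines every $e_i(x)$, and hence $x$, almost surely. So martingale convergence gives $\E[g(x)\mid\F_m]\to g(x)$, almost surely and in $L^2$, for bounded Borel $g$.

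If $(x,z)$ has law $\gamma\in\M(\X\times\Z)$, let $\gamma_\sigma$ be the law of $z$ given that $c$ begins with $\sigma$. It is computable from $\gamma$ and $\sigma$. Define
\[
k_m(\cdot\mid x)=\sum_{|\sigma|=m}p_\sigma(x)\gamma_\sigma,\qquad
\Delta_m(\gamma)=\iint d(z,z')\,k_m(dz'\mid x)\,d\gamma(x,z).
\]
Both are computable in all their arguments. Note that $\Delta_m(\gamma)$ is the expected distance between two copies of $z$ which are conditionally independent given $\F_m$.

\begin{prop}\label{prop:space}
The set $\LL(\X,\Z)$ is a complete computable metric space under
\[
D(\gamma,\gamma')=d_{\M}(\gamma,\gamma')+\sup_m|\Delta_m(\gamma)-\Delta_m(\gamma')|.
\]
A map with values in $\LL(\X,\Z)$ is computable for $D$ if and only if it is computable as a map into $\M(\X\times\Z)$.
\end{prop}

\begin{proof}
By martingale convergence, the law of $z$ given $\F_m$ almost surely converges weakly to the law of $z$ given $x$. Hence $\Delta_m(\gamma)$ tends to the expected distance between two copies of $z$ which are conditionally independent given $x$. This limit is $0$ exactly when $\gamma$ is a graph measure. Since each $\Delta_m$ is continuous, and uniform limits of null sequences are null, $D$ is complete.

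Next, $\Delta_{m'}\le2\Delta_m$ for $m'\ge m$. Indeed, let $z_1,z_2$ be conditionally independent copies of $z$ given $\F_{m'}$, and draw $z'$ independently from the law of $z$ given $\F_m$. Then $\E\,d(z_1,z_2)\le\E\,d(z_1,z')+\E\,d(z',z_2)=2\Delta_m$. So from a name in $\M(\X\times\Z)$ for a graph measure, we can find a rate at which $\Delta_m\to0$ by waiting for a small term. Thus $D$ is computable from such names.

As basic points, take the rational convex combinations of Dirac measures at basic points of $\X\times\Z$ having distinct first coordinates. They can be effectively listed. They are dense, because the empirical measures of an independent sample from $[f]_\mu$ are graph measures converging weakly to $[f]_\mu$, and their atoms can be moved slightly to basic points. Finally, a name in $\M(\X\times\Z)$ for a graph measure yields a name for $D$ by searching through the basic points.
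\end{proof}

\emph{As an oracle, $[f]_\mu$ always means the point of $\LL(\X,\Z)$.} So $b$ uniformly computes $[f]_\mu$ when some computable map on an effectively closed set sends $b$ to $[f]_\mu$ and takes \emph{only graph measures} as values. This does not depend on the choice of the $e_i$.

\begin{rem}
For computable $\mu$, the point $[f]_\mu$ is computable if and only if $f$ is effectively measurable, that is, computable in the metric $\int d(f,g)\,d\mu$ (see \cite[\S4]{RuteNRFN}). Effectively measurable maps have computable pushforwards. Conversely, $[f]_\mu$ computes the distance $\int d(z,g(x))\,d[f]_\mu$ from $f$ to any basic function $g$.
\end{rem}

Effectively measurable functions have canonical values at Schnorr randoms \cite{Miyabe,PRS}. Here is a version which is uniform in the measure.

\begin{lem}\label{lem:Luzin}
There are increasing effectively closed sets $C_N\subseteq\LL(\X,\Z)\times\X$, and a map $F\colon\bigcup_NC_N\to\Z$ which is computable on each $C_N$, such that for every $\gamma=[f]_\mu$:
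\begin{enumerate}
\item if $x\in\SR{\mu}{\gamma}$, then $(\gamma,x)\in C_N$ for some $N$;
\item $F(\gamma,x)=f(x)$ for $\mu$-almost every $x$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\LL(\X,\Z)$ we have $\Delta_m\to0$. So Lemma~\ref{lem:average} gives averages $q_n$ of the kernels $k_m$, computable in $n,\gamma,x$, with
\begin{equation}\label{eq:qn}
\iint d(z,z')\,q_n(dz'\mid x)\,d\gamma(x,z)\le8^{-n}.
\end{equation}
Let $\beta_n(\gamma,x)=\iint d(z,z')\,q_n(dz\mid x)\,q_{n+1}(dz'\mid x)$, and let $C_N$ be the set where $\beta_n\le2^{-n}$ for all $n\ge N$. By \eqref{eq:qn} and the triangle inequality, $\int\beta_n\,d\mu\le2\cdot8^{-n}$. Applying Lemma~\ref{lem:tests}(1) to $\min\{1,2^n\beta_n\}$ proves (1).

For $(\gamma,x)\in C_N$, draw independent points $z_n$ from $q_n(\cdot\mid x)$. Since $\sum_n\E\,d(z_n,z_{n+1})<\infty$, they converge almost surely. By the zero-one law the limit is a constant $F(\gamma,x)$, and $\E\,d(z_n,F(\gamma,x))\le2^{1-n}$ for $n\ge N$. To compute $F(\gamma,x)$ within $2^{3-n}$, search for a basic point $z$ with $\E\,d(z_n,z)<2^{2-n}$. Finally, \eqref{eq:qn} implies $\E\,d(z_n,f(x))\to0$ for almost every $x$, which gives (2).
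\end{proof}

Define the \emph{canonical version} of $f$ by $\tilde f(x)=F([f]_\mu,x)$, with an arbitrary constant value where this is undefined. Corollary~\ref{cor:graph} will show that its values on $\SR{\mu}{[f]_\mu}$ do not depend on any of our choices.

\section{Schnorr randomness for measurable kernels}\label{sec:kernels}

Throughout this section $K\subseteq\B$ is effectively closed. For $C\subseteq K\times\X$ we write $C^b=\{x:(b,x)\in C\}$. We begin by showing that a test only needs to be small on an effectively closed set, even one whose measure is not computable.

\begin{lem}\label{lem:local}
Let $b\mapsto\mu^b$ be computable on $K$, and let $C\subseteq K\times\X$ be effectively closed. Let $u_n\colon C\to[0,1]$ be a computable sequence with $\int_{C^b}u_n(b,x)\,d\mu^b(x)\le2^{-n}$ for all $n$ and all $b\in K$. If $(b,x)\in C$ and $x\in\SR{\mu^b}{b}$, then $\sum_nu_n(b,x)<\infty$.
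\end{lem}

\begin{proof}
Extend the $u_n$ to $\B\times\X$. Let $C$ be the zero set of a computable $g\ge0$, and put $\chi_j=\max\{0,1-jg\}$. These functions decrease to the indicator of $C$. Hence $r_j=\max\{0,\int\chi_ju_n\,d\mu^b-2^{-n}\}$ tends to $0$ on $K$. Lemma~\ref{lem:average} gives averages $\bar\chi_n$ of the $\chi_j$ with $\int\bar\chi_nu_n\,d\mu^b\le2^{1-n}$. They equal $1$ on $C$. Now apply Lemma~\ref{lem:tests}(1) to $\frac12\bar\chi_nu_n$.
\end{proof}

\begin{thm}[Local Van Lambalgen Theorem]\label{thm:local}
Let $b\mapsto\rho^b\in\M(\X\times\Y)$ be computable on $K$, with marginals $\mu^b$. Let $C\subseteq K\times\X$ be effectively closed and let $\theta\colon C\to\M(\Y)$ be computable. Assume that for each $b\in K$, the map $\theta(b,\cdot)$ agrees almost everywhere on $C^b$ with the conditional probability of $\rho^b$. Then for all $(b_0,x_0)\in C$ and $y_0\in\Y$,
\[
(x_0,y_0)\in\SR{\rho^{b_0}}{b_0}\quad\text{iff}\quad x_0\in\SR{\mu^{b_0}}{b_0}\text{ and }y_0\in\SR{\theta(b_0,x_0)}{b_0,x_0}.
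\]
\end{thm}

\begin{proof}[Proof of $\Rightarrow$]
Let the pair be random. Then $x_0$ is random by Proposition~\ref{prop:basic}(3). Suppose $y_0\notin\SR{\theta(b_0,x_0)}{b_0,x_0}$, and let $U_n$ witness this as in Lemma~\ref{lem:tests}(2). On $C\times\Y$ define $u_n(b,x,y)=U_n((b,x),\theta(b,x),y)$. For every $b\in K$,
\[
\int_{C^b\times\Y}u_n\,d\rho^b=\int_{C^b}\int u_n(b,x,y)\,\theta(b,x)(dy)\,d\mu^b(x)\le4^{-n}.
\]
But $u_n(b_0,x_0,y_0)=1$ infinitely often, contradicting Lemma~\ref{lem:local}.
\end{proof}

\begin{proof}[Proof of $\Leftarrow$]
Suppose that $x_0$ is random and the pair is not, as witnessed by $U_n$. On $C$ define $v_n(b,x)=\int U_n(b,\rho^b,(x,y))\,\theta(b,x)(dy)$. Then $\int_{C^b}v_n\,d\mu^b\le4^{-n}$ for every $b\in K$. Lemma~\ref{lem:local}, applied to $\min\{1,2^nv_n\}$, shows that $v_n(b_0,x_0)\le2^{-n}$ for all large $n$. The functions $y\mapsto U_n(b_0,\rho^{b_0},(x_0,y))$ are $(b_0,x_0)$-computable, have $\theta(b_0,x_0)$-integrals $v_n(b_0,x_0)$, and infinitely often equal $1$ at $y_0$. So $y_0\notin\SR{\theta(b_0,x_0)}{b_0,x_0}$ by Lemma~\ref{lem:tests}(1).
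\end{proof}

\begin{defn}
If $\rho\in\M(\X\times\Y)$ has marginal $\mu$ and conditional probability $\kappa$, let $\cond$ be the point $[\kappa]_\mu$ of $\LL(\X,\M(\Y))$.
\end{defn}

Every point $\xi\in\LL(\X,\M(\Y))$ is of this form. The corresponding $\rho$ is computable from $\xi$, since $\int g\,d\rho=\iint g(x,y)\,\nu(dy)\,d\xi(x,\nu)$.

\begin{thm}\label{thm:kernel}
Let $\rho$ be any probability measure on $\X\times\Y$, with marginal $\mu$ and conditional probability $\kappa$. If $b$ uniformly computes $\cond$, then for all $x$ and $y$,
\[
(x,y)\in\SR{\rho}{b}\quad\text{iff}\quad x\in\SR{\mu}{b}\text{ and }y\in\SR{\tilde\kappa(x)}{b,x}.
\]
\end{thm}

\begin{proof}
Let $b'\mapsto\xi^{b'}$ be a computable map $K\to\LL(\X,\M(\Y))$ with $\xi^b=\cond$, and let $\rho^{b'}$ be the measure corresponding to $\xi^{b'}$. If $x\notin\SR{\mu}{b}$, both sides are false. Otherwise $x\in\SR{\mu}{\xi^b}$, so $(\xi^b,x)\in C_N$ for some $N$ by Lemma~\ref{lem:Luzin}. Apply Theorem~\ref{thm:local} with
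\[
C=\{(b',x')\in K\times\X:(\xi^{b'},x')\in C_N\},\qquad\theta(b',x')=F(\xi^{b'},x').\qedhere
\]
\end{proof}

\begin{cor}\label{cor:graph}
If $b$ uniformly computes $[f]_\mu$, then
\[
(x,z)\in\SR{[f]_\mu}{b}\quad\text{iff}\quad x\in\SR{\mu}{b}\text{ and }z=\tilde f(x).
\]
\end{cor}

\begin{proof}
Repeat the last proof with a computable map $b'\mapsto\gamma^{b'}\in\LL(\X,\Z)$ sending $b$ to $[f]_\mu$. Take $\rho^{b'}=\gamma^{b'}$, and let $\theta(b',x')$ be the Dirac measure at $F(\gamma^{b'},x')$.
\end{proof}

If $f$ is continuous, then its graph contains the support of $[f]_\mu$. In that case $\tilde f=f$ on $\SR{\mu}{[f]_\mu}$, by Corollary~\ref{cor:graph} and Proposition~\ref{prop:basic}(2).

\section{Schnorr randomness and measurable maps}\label{sec:maps}

Let $\mu\in\M(\X)$ and let $T\colon\X\to\Y$ be Borel. Regard the conditional probability $\mu(\cdot\mid T=\cdot)$ as a point of $\LL(\Y,\M(\X))$, with base measure $\mu_T$. Write $\mu(\cdot\mid T=y)$ for its canonical value at $y$.

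\begin{thm}\label{thm:maps}
Assume $b$ uniformly computes $[T]_\mu$ and $\mu(\cdot\mid T=\cdot)$. For all $x$ and $y$, the following are equivalent.
\begin{enumerate}
\item $x\in\SR{\mu}{b}$ and $y=\tilde T(x)$.
\item $y\in\SR{\mu_T}{b}$ and $x\in\SR{\mu(\cdot\mid T=y)}{b,y}$.
\end{enumerate}
In particular, $\tilde T$ maps $\SR{\mu}{b}$ onto $\SR{\mu_T}{b}$.
\end{thm}

\begin{proof}
Let $\rho$ be the law of $(T(x),x)$. By Corollary~\ref{cor:graph}, (1) says that $(y,x)\in\SR{\rho}{b}$. By Theorem~\ref{thm:kernel}, so does (2).
\end{proof}

The assumption is met for every $\mu$ and $T$ by taking $b$ to be the pair of these two points. Rute's theorem \cite[Thm.~9.4]{Rute} is the case where $T$ and its conditional probability come from computable families of continuous maps, indexed by $b=(a,\mu)$.

As an application, consider a mixture $\mu=\int\nu\,d\xi(\nu)$. Hoyrup \cite{Hoyrup} showed that for computable $\xi$, the Martin-L\"of $\mu$-randoms are the points which are random for some $\xi$-random $\nu$. Rute \cite[\S12]{Rute} suggested that this should remain true for Schnorr randomness in settings such as the ergodic decomposition. Call $\xi$ \emph{identifiable} if there is a Borel $S\colon\X\to\M(\X)$ such that $S(x)=\nu$ for $\xi$-almost every $\nu$ and $\nu$-almost every $x$.

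\begin{cor}
Let $\xi$ belong to an effectively closed set of identifiable measures on $\M(\X)$, and let $\mu=\int\nu\,d\xi(\nu)$. Then $x\in\SR{\mu}{\xi}$ if and only if $x\in\SR{\nu}{\xi}$ for some $\nu\in\SR{\xi}{}$. This $\nu$ is unique.
\end{cor}

\begin{proof}
The joint law of $(x,\nu)$ is computable from $\xi$, and it is the graph measure $[S]_\mu$ whenever $\xi$ is identifiable. So $\xi$ uniformly computes $[S]_\mu$. Also $\mu_S=\xi$, and $\mu(\cdot\mid S=\cdot)$ is the identity map. Apply Theorem~\ref{thm:maps} with $b=\xi$.
\end{proof}

Measures concentrated on the ergodic measures of a Borel transformation are identifiable, by the ergodic theorem. So the corollary covers every computable ergodic decomposition. It also covers every mixture of Bernoulli measures, computable or not.

\section{The conditional probability is the weakest oracle}\label{sec:converse}

Fix $\rho\in\M(\X\times\Y)$, with marginal $\mu$ and conditional probability $\kappa$. The measure $\rho^\N$ on $\X^\N\times\Y^\N$ has marginal $\mu^\N$. One version of its conditional probability is $\kappa^\N(\vec x)=\bigotimes_i\kappa(x_i)$.

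\begin{thm}\label{thm:converse}
If $b$ uniformly computes $\rho$, the following are equivalent.
\begin{enumerate}
\item $b$ uniformly computes $\cond$.
\item Van Lambalgen's Theorem holds for $\rho^\N$ relative to $b$.
\item Both of these hold:
\begin{enumerate}
\item for every $\vec x\in\SR{\mu^\N}{b}$ there is a $\vec y$ with $(\vec x,\vec y)\in\SR{\rho^\N}{b}$;
\item for $\mu^\N$-almost every $\vec x$, every such $\vec y$ is in $\SR{\kappa^\N(\vec x)}{}$.
\end{enumerate}
\end{enumerate}
\end{thm}

The work lies in showing that (3) implies (1), so we first sketch that argument. If (1) fails, then some conditional mean $\phi(x)=\int f\,d\kappa(x)$ varies on scales finer than any given test can see. On a sparse set of long blocks, we attach to each $x_i$ a tag $w_i$ which nearly reveals $\phi(x_i)$, although to every test it looks independent of $x_i$. By (3a) there is a $\vec y$ which makes the whole tagged sequence random. Since the tags look independent, $f(y_i)$ cannot correlate with the fine variation of $\phi(x_i)$. However, $\vec x$ itself is a typical sample, so (3b) says that it must.

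Replacing $b$ by $(b,\rho)$ changes none of the conditions. So we assume that $\rho$ is a coordinate of $b$. Then every $b'\in\B$ has its own measures $\rho^{b'}$ and $\mu^{b'}$.

\subsection{Rates of convergence}

Call $G\colon\N\to\N$ \emph{$b$-bounded} if $G(n)\le g(n,b)$ for all $n$, for some total computable $g\colon\N\times\B\to[0,\infty)$. We may take $g$ nondecreasing in $n$, and extend it piecewise linearly to real $n\ge0$. It follows that the $b$-bounded functions are closed under maxima, under composition, and under iteration a computable number of times.

With $f_k$ as in Section~\ref{sec:background}, $x$ of law $\mu$, and $\F_m$ as in Section~\ref{sec:oracles}, define
\[
\phi_k(x)=\int f_k\,d\kappa(x),\qquad
\varepsilon_m=\sum_{k\ge1}2^{-k}\bigl\|\phi_k-\E[\phi_k\mid\F_m]\bigr\|_2^2.
\]
The sequence $\varepsilon_m$ decreases to $0$.

\begin{lem}\label{lem:rate}
If some $b$-bounded $G$ satisfies $\varepsilon_{G(n)}\le1/n$ for all $n\ge n_0$, then $b$ uniformly computes $\cond$.
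\end{lem}

\begin{proof}
For $b'\in\B$ and $(x,y)$ of law $\rho^{b'}$, let $V_m=(\E[f_k(y)\mid\F_m])_k\in[0,1]^\N$ and $a_m(b')=\sum_k2^{-k}\E[V_{m,k}^2]$. Both $a_m(b')$ and the law of $(x,V_m)$ are computable from $m$ and $b'$. By orthogonality of martingale increments, the number $\varepsilon_m$ for $\rho^{b'}$ is $\sup_ja_j(b')-a_m(b')$. Let $g$ bound $G$, and let $K$ be the set of $b'$ such that
\[
a_j(b')-a_m(b')\le1/n\quad\text{whenever }n\ge n_0\text{ and }j\ge m>g(n,b').
\]
This set is effectively closed and contains $b$. For $b'\in K$ we can compute a rate at which $V_m\to\iota(\kappa^{b'}(x))$ in $L^2$, where $\kappa^{b'}$ is the conditional probability of $\rho^{b'}$. So we can compute the law of $(x,\iota(\kappa^{b'}(x)))$.

Since $\iota$ has a computable inverse, each effectively open subset of $\X\times\M(\Y)$ is, uniformly, the preimage under $\mathrm{id}\times\iota$ of an effectively open set. Hence the law of $(x,\kappa^{b'}(x))$ is computable on $K$. It is always a graph measure, so Proposition~\ref{prop:space} applies.
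\end{proof}

The tags will be made from extra coordinates. So we work on $\Omega=(\X\times\X^\N)^\N$, with points $(x_i,v_i)_i$ and measure $P=(\mu\otimes\mu^\N)^\N$. Up to a computable renumbering of coordinates, $(\Omega,P)$ is just $(\X^\N,\mu^\N)$. Enlarge the probability space by giving each $x_i$ its own sequence of tosses $c^i$. Let $\G_M$ be generated by all the $v_i$ and the first $M$ tosses of every $c^i$. The next lemma bounds the scale that a test can see.

\begin{lem}\label{lem:use}
Let $u_j\colon\Omega\to[0,1]$ be a $b$-computable sequence. Let $J_n\in\N$ and rationals $\eta_n>0$ be computable in $n$. There is a $b$-bounded $G$ such that
\[
\sum_{j\le J_n}\bigl\|u_j-\E[u_j\mid\G_M]\bigr\|_2\le\eta_n\qquad\text{for all }n\text{ and all }M\ge G(n).
\]
\end{lem}

\begin{proof}
We may assume $u_j$ is defined for every $b'\in\B$. Let $r_{n,M}(b')$ be the left side, formed with $\mu^{b'}$. It decreases to $0$ as $M\to\infty$, by martingale convergence. It is also computable, because
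\[
\bigl\|u_j-\E[u_j\mid\G_M]\bigr\|_2^2=\tfrac12\E\,|u_j(\vec x,\vec v)-u_j(\vec x^*,\vec v)|^2,
\]
where the pairs $(x_i,x_i^*)$ are independent, of each other and of $\vec v$, and have the computable law $\sum_{|\sigma|=M}(p_\sigma\mu^{b'})\otimes(p_\sigma\mu^{b'})/\int p_\sigma\,d\mu^{b'}$. Put
\[
g(n,b')=\sum_M\min\bigl\{1,\max\{0,2r_{n,M}(b')/\eta_n-1\}\bigr\}.
\]
This is computable, since the terms vanish once $r_{n,M}<\eta_n/2$. If $r_{n,M}(b)>\eta_n$, then $g(n,b)\ge M+1$. So $G(n)=\lfloor g(n,b)\rfloor$ works.
\end{proof}

\subsection{Tags}

Let $R_L(s)=\min\{1,\max\{0,Ls\}\}$. For $n\ge1$, let $\Psi_n$ be the finite list of all functions $\psi\colon\X\times[0,1]\to[0,1]$ of the form
\begin{equation}\label{eq:psi}
\psi(x,w)=\frac1L\sum_{j=1}^LR_L(r_j(x)-w),\qquad r_j=\sum_{|\sigma|=n}r_{j,\sigma}p_\sigma,
\end{equation}
where $1\le L\le n$ and each $r_{j,\sigma}$ is a multiple of $n^{-3}$ in $[0,1]$. These lists are computable in $n$.

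The next lemma says that $\phi_k(x)$ can be decoded from $x$ and a tag by a member of $\Psi_n$. The tag is a conditional quantile of $\phi_k(x)$. To keep the decoder simple we use an energy increment argument, borrowed from proofs of the regularity lemma (see \cite{Tao}).

\begin{lem}\label{lem:tag}
Assume $b$ does not uniformly compute $\cond$, and let $G$ be $b$-bounded. Let $w$ be uniform on $[0,1]$ and independent of $(x,c)$. For arbitrarily large $n$, there are $M\ge G(n)$, positive integers $k,L\le n$, a function $\psi\in\Psi_n$, and a Borel function $h(x,c,w)$ with $0\le h\le n$, such that
\begin{enumerate}
\item $\E[h\mid x,c]=1$ and $\E[h\mid\F_M,w]=1$,
\item $\E\bigl[h\,|\psi(x,w)-\phi_k(x)|\bigr]\le5/L$,
\item $\E[\psi(x,w)\phi_k(x)]\le\E[\phi_k^2]-9/L$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: Choosing the scales.} Apply Lemma~\ref{lem:use} to the functions $p_\sigma(x_0)$. This gives a $b$-bounded $G'$ with $G'(n)\ge\max\{G(n),n+1\}$ and, for $n\geq1$,
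\begin{equation}\label{eq:psigma}
\sum_{|\sigma|=n}\bigl\|p_\sigma-\E[p_\sigma\mid\F_{G'(n)}]\bigr\|_2\le n^{-6}.
\end{equation}
For $l\ge1$ put $L=20l$, $m_0=L$, $m_{i+1}=G'(m_i)$, and $G^*(l)=m_{L^6}$. Then $G^*$ is $b$-bounded. By Lemma~\ref{lem:rate}, there are arbitrarily large $l$ with $\varepsilon_{G^*(l)}>1/l$. Fix one. The terms with $k>l$ contribute at most $2^{-l}\le1/(2l)$ to $\varepsilon_{G^*(l)}$. So for some $k\le l$, writing $\phi=\phi_k$, we have
\begin{equation}\label{eq:gap}
\bigl\|\phi-\E[\phi\mid\F_M]\bigr\|_2^2>\frac1{2l}=\frac{10}L\qquad\text{for all }M\le G^*(l).
\end{equation}

For $1\le j\le L$, let $\Phi_j$ be the indicator of $\phi\ge j/L$, and let $q_{j,m}=\E[\Phi_j\mid\F_m]$. The average $\bar\phi=\frac1L\sum_j\Phi_j$ satisfies $\phi-1/L\le\bar\phi\le\phi$. For $L$-tuples of random variables use the norm $\|V\|^2=\frac1L\sum_j\E V_j^2$. The numbers $D_m=\|\Phi-q_m\|^2$ are nonincreasing and lie in $[0,\frac14]$. So there is an $i<L^6$ such that $n=m_i$ and $M=m_{i+1}$ satisfy $D_n-D_M\le L^{-6}$. Note that $k\le L\le n$ and $G(n)\le M\le G^*(l)$.

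\emph{Step 2: The decoder.} Let $r_j^0=\E[q_{j,n}\mid x]$. This is a combination of the $p_\sigma(x)$, $|\sigma|=n$, with coefficients in $[0,1]$. Since $\Phi$ is a function of $x$, we have $\Phi-r^0=\E[\Phi-q_n\mid x]$, and so $\|\Phi-r^0\|^2\le D_n$. Let $r'=\E[r^0\mid\F_M]$. By \eqref{eq:psigma}, $\|r^0-r'\|\le L^{-6}$. By orthogonality,
\[
D_M+\|q_M-r'\|^2=\|\Phi-r'\|^2\le(\sqrt{D_n}+L^{-6})^2\le D_n+2L^{-6}.
\]
Thus $\|q_M-r'\|\le2L^{-3}$. Round the coefficients of $r_j^0$ to multiples of $n^{-3}$ to obtain $r_j$, and define $\psi$ by \eqref{eq:psi}. Then
\begin{equation}\label{eq:close}
\frac1L\sum_j\E|r_j-q_{j,M}|\le\|r-q_M\|\le4L^{-3}\le L^{-2}.
\end{equation}
Since $\int_0^1R_L(r-w)\,dw\le r$ for $r\in[0,1]$, we get
\[
\E[\psi\phi]\le\frac1L\sum_j\E[r_j\phi]\le\E\bigl[\E[\bar\phi\mid\F_M]\,\phi\bigr]+L^{-2}\le\E\bigl[\E[\phi\mid\F_M]\,\phi\bigr]+L^{-2}.
\]
The last expectation equals $\E[\phi^2]-\|\phi-\E[\phi\mid\F_M]\|_2^2$. So (3) follows from \eqref{eq:gap}.

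\emph{Step 3: The tag.} Put $q_{0,M}=1$ and $q_{L+1,M}=0$. On the event $\bar\phi=j/L$, draw $w^*$ uniformly from $[q_{j+1,M},q_{j,M})$. The length of this interval is the conditional probability of that event given $\F_M$. So $w^*$ is uniform on $[0,1]$ and independent of $\F_M$. Moreover, almost surely, $\Phi_j=1$ if and only if $w^*<q_{j,M}$.

Divide $[0,1]$ into $L$ equal intervals, and draw $w^\circ$ uniformly from the one containing $w^*$. Then $w^\circ$ is also uniform and independent of $\F_M$. The law of $(x,c,w^\circ)$ has a density $h\le L$ with respect to the law of $(x,c,w)$, and (1) holds.

Since $|w^\circ-w^*|\le1/L$, we have $R_L(q_{j,M}-w^\circ)=\Phi_j$ unless $q_{j,M}-2/L<w^*<q_{j,M}+1/L$. That event has probability at most $3/L$. As $R_L$ is $L$-Lipschitz,
\[
\E|R_L(r_j-w^\circ)-\Phi_j|\le L\,\E|r_j-q_{j,M}|+3/L.
\]
Averaging over $j$ and using \eqref{eq:close} gives $\E|\psi(x,w^\circ)-\bar\phi|\le4/L$. This proves (2).
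\end{proof}

We also need a source of uniform random variables.

\begin{lem}\label{lem:uniform}
If $\mu$ is not a Dirac measure, there is a $b$-computable $W\colon\X^\N\to[0,1]$ which pushes $\mu^\N$ forward to Lebesgue measure.
\end{lem}

\begin{proof}
Some $e=e_i$ has variance at least some rational $q>0$ under $\mu$. The set $K$ of $b'$ for which this is true of $\mu^{b'}$ is effectively closed. Let $S(v)=\sum_j2^{-j}e(v(j))$.

For $b'\in K$, the law of $S$ under $(\mu^{b'})^\N$ has no atoms. Otherwise, let $A$ be the finite set of atoms of largest mass. We have $S=e(v(0))+S'/2$, with $S'$ a copy of $S$ independent of $v(0)$. So for each $s\in A$, almost surely $2(s-e(v(0)))\in A$. Hence $e$ takes two values $a<a'$ with positive probability, and $A$ contains both $2(\max A-a)$ and $2(\min A-a')$. These points are farther apart than the diameter of $A$, a contradiction.

Therefore the distribution function of $S$ can be defined with either $<$ or $\le$. So it is both lower and upper semicomputable, uniformly on $K$. Let $W(v)$ be its value at $S(v)$.
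\end{proof}

\subsection{Hiding the tags from every test}

From now on assume that $b$ does not uniformly compute $\cond$. Then $\mu$ is not a Dirac measure, by Lemma~\ref{lem:rate}. Fix $W$ as above and write $w_i=W(v_i)$. Partition $\N$ into consecutive intervals $I_1,I_2,\dots$ with
\[
|I_n|=2^{n+2}n^3|\Psi_n|.
\]

\begin{lem}\label{lem:hide}
There are $n_0<n_1<\cdots$, data $M_s,k_s,L_s,\psi_s,h_s$ satisfying the conclusion of Lemma~\ref{lem:tag} for $n=n_s$, and a probability measure $Q$ on the enlarged space, with the following properties.
\begin{enumerate}
\item Under $Q$ the triples $(x_i,c^i,v_i)$ are independent. For $i\in I_{n_s}$, the law of the $i$th triple has density $h_s(x_i,c^i,w_i)$ with respect to its law under $P$. The other triples have the same law as under $P$.
\item $Q$-almost surely, $(x_i,v_i)_i\in\SR{P}{b}$.
\end{enumerate}
\end{lem}

\begin{proof}
List the countably many $b$-computable sequences $(u_j^a)_j$, $a\in\N$, which satisfy $\int u_j^a\,dP\le4^{-j}$ for all $j$. Put $t^a=\sum_ju_j^a$. By Lemma~\ref{lem:tests}(2), every point at which all the $t^a$ are finite is in $\SR{P}{b}$.

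Let $\Lambda_n=\prod_{m=1}^nm^{|I_m|}$. The tail $\sum_{j>J}u_j^a$ has integral at most $4^{-J}$. So Lemma~\ref{lem:use} gives a $b$-bounded $G_a$ such that
\begin{equation}\label{eq:invisible}
\bigl\|t^a-\E[t^a\mid\G_M]\bigr\|_1\le2^{-n}/\Lambda_n\qquad\text{for all }M\ge G_a(n).
\end{equation}
Choose $n_s>n_{s-1}$ and its data by applying Lemma~\ref{lem:tag} to $G=\max_{a\le s}G_a$. Define $Q$ by (1).

Let $H_s=\prod_{i\in I_{n_s}}h_s(x_i,c^i,w_i)$, and let $Q_s$ have density $H_0\cdots H_{s-1}$ with respect to $P$. All expectations below are under $P$. Fix $a$ and $s\ge a$, and put $t'=\E[t^a\mid\G_{M_s}]$. By independence and Lemma~\ref{lem:tag}(1), the conditional expectation of $H_s$, given $\G_{M_s}$ and all the triples with $i\notin I_{n_s}$, is $1$. Hence $\E[H_0\cdots H_{s-1}(H_s-1)t']=0$. Since $|H_0\cdots H_{s-1}(H_s-1)|\le\Lambda_{n_s}$, \eqref{eq:invisible} gives
\[
\int t^a\,dQ_{s+1}-\int t^a\,dQ_s=\E[H_0\cdots H_{s-1}(H_s-1)(t^a-t')]\le2^{-n_s}.
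\]
Also $\int t^a\,dQ_a<\infty$, as $Q_a$ has bounded density. So $\sup_s\int t^a\,dQ_s<\infty$.

The measures $Q_s$ agree with $Q$ on longer and longer initial segments of coordinates, so they converge weakly to $Q$. Since $t^a$ is nonnegative and lower semicontinuous, $\int t^a\,dQ\le\liminf_s\int t^a\,dQ_s<\infty$. This proves (2).
\end{proof}

\subsection{Proof of the converse}

Write $\Av_n$ for the average over $i\in I_n$. The lengths of the blocks were chosen for the following law of large numbers. Suppose that for each $n$ we have at most $n|\Psi_n|$ functions $A$, each an average over $I_n$ of independent terms with mean zero and absolute value at most $1$. Then $u_n=\min\{1,4n^2\sum_AA^2\}$ has integral at most $2^{-n}$. So almost surely,
\begin{equation}\label{eq:LLN}
|A|<1/(2n)\quad\text{for all these }A,\text{ once }n\text{ is large enough.}
\end{equation}
If $(u_n)$ is computable from the oracle and the measure, then \eqref{eq:LLN} holds at every random point, by Lemma~\ref{lem:tests}(1).

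\begin{proof}[Proof of Theorem~\ref{thm:converse}]
(1) implies (2). For $\xi\in\LL(\X,\M(\Y))$, push $\xi^\N$ forward along $(x_i,\nu_i)_i\mapsto(\vec x,\bigotimes_i\nu_i)$. This operation is computable, takes graph measures to graph measures, and sends $\cond$ to $\rho^\N(\cdot\mid\cdot)$. Apply Theorem~\ref{thm:kernel}.

(2) implies (3). Every measure has random points, which gives (3a). Every version of the conditional probability of $\rho^\N$ equals $\kappa^\N$ almost everywhere, which gives (3b).

(3) implies (1). Suppose that (3) holds and (1) fails, and take $Q$ from Lemma~\ref{lem:hide}. Since $\E[h_s\mid x,c]=1$, the sequence $\vec x=(x_i)_i$ has law $\mu^\N$ under $Q$. So we can fix a point $(x_i,v_i)_i$ with three properties, each of which holds $Q$-almost surely. First, it is in $\SR{P}{b}$. Second, $\vec x$ satisfies the conclusion of (3b). Third, for all large $s$, writing $n,k,L,\psi$ for $n_s,k_s,L_s,\psi_s$,
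\begin{equation}\label{eq:one}
\Av_n|\psi(x_i,w_i)-\phi_k(x_i)|\le\frac5L+\frac1{2n},\qquad
\Av_n\phi_k(x_i)^2\ge\E[\phi_k^2]-\frac1{2n}.
\end{equation}
The third property follows from \eqref{eq:LLN} and Lemma~\ref{lem:tag}(2).

Renumber the coordinates so that our point is an element of $\SR{\mu^\N}{b}$, and apply (3a). This supplies a partner in $\Y$ for every coordinate. Let $y_i$ be the partner of $x_i$, and discard the partners of the coordinates of the $v_i$. By Proposition~\ref{prop:basic}(3),
\[
((x_i,y_i),v_i)_i\in\SR{(\rho\otimes\mu^\N)^\N}{b}\qquad\text{and}\qquad(\vec x,\vec y)\in\SR{\rho^\N}{b}.
\]

Under $(\rho\otimes\mu^\N)^\N$, the terms $\psi(x_i,w_i)f_k(y_i)$ are independent and $b$-computable. Their mean is $\E[\psi(x,w)\phi_k(x)]$, with $w$ uniform and independent of $x$. Being the integral of a $b$-computable function, this mean is also computable uniformly from $b$. So by \eqref{eq:LLN}, for all large $n$, all $k\le n$, and all $\psi\in\Psi_n$,
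\begin{equation}\label{eq:two}
\Av_n\psi(x_i,w_i)f_k(y_i)\le\E[\psi(x,w)\phi_k(x)]+\frac1{2n}.
\end{equation}

On the other hand, (3b) gives $\vec y\in\SR{\nu}{}$ for $\nu=\kappa^\N(\vec x)$. The numbers $\phi_k(x_i)=\int f_k(y_i')\,d\nu(\vec y\,')$ are computable from $\nu$. Under $\nu$, the terms $\phi_k(x_i)(f_k(y_i')-\phi_k(x_i))$ are independent with mean zero. So by \eqref{eq:LLN}, for all large $n$ and all $k\le n$,
\begin{equation}\label{eq:three}
\Av_n\phi_k(x_i)f_k(y_i)\ge\Av_n\phi_k(x_i)^2-\frac1{2n}.
\end{equation}

Now take $s$ large, and combine \eqref{eq:one}, \eqref{eq:two}, \eqref{eq:three}, and Lemma~\ref{lem:tag}(3):
\[
\E[\phi_k^2]-\frac1n\le\Av_n\phi_k(x_i)f_k(y_i)\le\Av_n\psi(x_i,w_i)f_k(y_i)+\frac5L+\frac1{2n}\le\E[\phi_k^2]-\frac4L+\frac1n.
\]
This says $L\ge2n$, whereas $L\le n$.
\end{proof}

\begin{cor}\label{cor:maps-converse}
Assume $b$ uniformly computes $[T]_\mu$, and let $T^\N$ act coordinatewise on $(\X^\N,\mu^\N)$. The equivalence in Theorem~\ref{thm:maps} holds for $T^\N$, with some version of its conditional probability, if and only if $b$ uniformly computes $\mu(\cdot\mid T=\cdot)$.
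\end{cor}

\begin{proof}
Let $\rho$ be the law of $(T(x),x)$. The oracle $b$ uniformly computes the graph measure of $T^\N$. So by Corollary~\ref{cor:graph}, condition (1) of Theorem~\ref{thm:maps} for $T^\N$ says that $(\vec y,\vec x)\in\SR{\rho^\N}{b}$. Apply Theorem~\ref{thm:converse}.
\end{proof}

\section{Two examples}\label{sec:examples}

Let $\lambda$ be the fair-coin measure. The first example, which codes the halting problem in the spirit of \cite{AFR}, shows that the infinite power in Theorem~\ref{thm:converse} is needed.

\begin{example}\label{ex:finite}
Let $a_0,a_1,\dots$ computably enumerate the halting set without repetition. Define $\rho$ on $\{0,1\}^\N\times\{0,1\}$ to have marginal $\lambda$ and conditional probability
\[
\kappa(x)(\{1\})=\phi(x)=\frac12+\frac18\sum_s2^{-a_s}(-1)^{x(s)}\in\Bigl[\frac14,\frac34\Bigr].
\]
The terms with $s\ge|\sigma|$ integrate to zero over the cylinder $[\sigma]$, so $\rho$ is computable. But $\int\phi^2\,d\lambda=\frac14+\frac1{64}\sum_s4^{-a_s}$ is not computable, and so neither is $\cond$. Hence Van Lambalgen's Theorem, with no oracle, fails for the computable measure $\rho^\N$, even though its conditional probability is continuous.

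However, it holds for every finite power $\rho^n$. Each $\vec y$ is an atom of $\bigotimes_{i<n}\kappa(x_i)$, and so is random for this measure relative to any oracle. It remains to see that $(\vec x,\vec y)$ is random whenever $\vec x$ is. If $U_j$ witnesses that the pair is not random, as in Lemma~\ref{lem:tests}(2), then $\int U_j(\cdot,\vec y)\,d\lambda^n\le4^n4^{-j}$. So $\vec x$ is not random, by Lemma~\ref{lem:tests}(1).
\end{example}

The second example shows that the choice of the space $\LL$ matters, and that Turing computability of the conditional probability is not enough.

\begin{example}
Let $s\colon\N\to\N$ be increasing and not bounded by any computable function. Let $T(x)=(x(s(n)))_n$ on Cantor space, and let $\rho=[T]_\lambda$. Its conditional probability is $x\mapsto\delta_{T(x)}$. By Proposition~\ref{prop:space}, every name for $\rho$ computes a name for $\cond$. Nonetheless, no point $b$ of an effectively compact space uniformly computes $\cond$.

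To see this, take any $\xi=[\kappa']_{\mu'}$ in the space containing $\cond$. Let $r_{n,m}(\xi)$ be the squared $L^2(\mu')$-distance from $x\mapsto\kappa'(x)\{y:y(n)=1\}$ to its conditional expectation given the first $m$ bits of $x$. This is computable in $\xi$, since the contribution of each cylinder is at most its measure. It decreases to $0$ as $m\to\infty$. Suppose $b'\mapsto\xi^{b'}$ is computable on an effectively compact set $K$ and takes the value $\cond$. By compactness we can compute $m(n)$ such that $r_{n,m(n)}(\xi^{b'})<\frac14$ throughout $K$. But $r_{n,m}(\cond)=\frac14$ for $m\le s(n)$. So $s(n)<m(n)$ for all $n$, a contradiction.

By Theorem~\ref{thm:converse}, Van Lambalgen's Theorem fails for $\rho^\N$ relative to $(a,\rho)$ for every $a\in\{0,1\}^\N$. It also fails relative to the graph measure of the conditional probability of $\rho^\N$, if that is read as an ordinary point of the effectively compact space of measures.
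\end{example}

\section{Closing comments and open problems}\label{sec:closing}

Theorems~\ref{thm:kernel} and~\ref{thm:converse} show that, for every measure of the form $\rho^\N$, uniformly computing the conditional probability is both necessary and sufficient. We do not have a necessary and sufficient condition for each individual measure. Such a condition cannot depend only on which oracles uniformly compute the conditional probability. Indeed, by those two theorems the same oracles do this for $\rho$ and for $\rho^\N$, and yet in Example~\ref{ex:finite} only $\rho$ satisfies Van Lambalgen's Theorem. We leave two questions.
\begin{itemize}
\item Is there a natural description of the points $x$ at which \eqref{eq:vL} holds for a given computable $\rho$? Theorem~\ref{thm:local} gives a sufficient condition.
\item For which $\rho$ does $\rho^\N$ satisfy no-randomness-from-nothing alone, that is, condition (3a) of Theorem~\ref{thm:converse}?
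\end{itemize}

\end{document}
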